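\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nb}{N_{\mathrm{bad}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\title[Potentials without periodic ground states]{On completely monotone potentials without periodic ground states and FCC to tetragonal phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
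We prove that in $\R^3$ a completely monotone function of squared distance can have no periodic ground state on an interval of densities. The examples are obtained by adding two arbitrarily small Gaussians to the Yukawa potential or to a Gaussian. For these potentials we solve the minimization problem among all configurations across a first-order transition. The ground state is FCC on one side and a tetragonal lattice on the other. In between, the two lattices coexist and no periodic configuration attains the minimum.

As a consequence, for every $N$ there is a completely monotone potential whose minimal energy, at some density, is smaller than that of every mixture of crystals with at most $N$ particles per cell.
\end{abstract}
\maketitle

\section{Introduction and main results}

The Yukawa potential $e^{-\kappa r}/r$ and the Gaussian $e^{-\kappa r^2}$ are standard models of repulsion between particles. In three dimensions, the best lattice for each of them depends on the density. Luo and Wei \cite{LW,LWSS} proved that it is FCC at low density and BCC at high density, with a single crossing.

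Particles need not form a lattice, and near such a crossing they can do better. Stillinger \cite{St} observed for the Gaussian that a mixture of FCC and BCC, at slightly different densities, has lower energy than either lattice. Simulations indicate that this mixture is the true ground state \cite{CKS}. Cohn, Kumar, Miller, Radchenko and Viazovska \cite[\S1.2]{CKMRV} remark that its energy ``seemingly cannot be achieved exactly by any periodic configuration'', and that proofs for this model appear to be far out of reach. In this paper we prove that such a transition does occur, among all configurations, for completely monotone potentials in $\R^3$.

A configuration is a locally finite set $X\subset\R^3$. It has density $\varrho$ if $\#(X\cap B_L)/|B_L|\to\varrho$ as $L\to\infty$. Its energy per particle under a potential $V\ge0$ is
\[
 E_V(X)=\liminf_{L\to\infty}\frac1{2\,\#(X\cap B_L)}
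 \sum_{x\ne x'\in X\cap B_L}V(|x-x'|).
\]
Let $\mathcal E_V(\varrho)$ be the infimum of $E_V$ over all configurations of density $\varrho$. A configuration attaining it is a \emph{ground state}. A configuration is \emph{periodic}, with $N$ particles per cell, if it is a union of $N$ translates of a lattice.

We call $V$ \emph{completely monotone} if $V(r)=g(r^2)$ with $(-1)^kg^{(k)}\ge0$ for all $k$. Let $\mathcal V$ be the set of nonempty finite sums of Yukawa and Gaussian potentials with positive coefficients. Its members are completely monotone. A \emph{tetragonal lattice} will mean a lattice obtained from FCC by contracting one cubic axis by a factor in $(1/\sqrt2,1)$. These lattices form the Bain path from FCC to BCC \cite{Bain}.

\begin{theorem}[Ground states across a first-order transition]\label{thm:main}
Let $v\in\mathcal V$. There are two positive Gaussians $\gamma_1,\gamma_2$, as small as we please in the Schwartz topology, and densities $\varrho_1<\varrho_2<\varrho_3<\varrho_4$, such that $V=v+\gamma_1+\gamma_2$ has the following properties.
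\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item If $\varrho_3\le\varrho\le\varrho_4$, the FCC lattice of density $\varrho$ is a ground state. It is the only periodic one, up to isometry.
\item If $\varrho_1\le\varrho\le\varrho_2$, a tetragonal lattice of density $\varrho$ is a ground state. It is the only periodic one, up to isometry.
\item If $\varrho_2<\varrho<\varrho_3$, no periodic configuration is a ground state. The function $\varrho\,\mathcal E_V(\varrho)$ is affine on this interval, and a mixture of the two lattices of densities $\varrho_2$ and $\varrho_3$ is a ground state.
\end{enumerate}
\end{theorem}

In particular, a sum of three Gaussians can have no periodic ground state. By Bernstein's theorem, every completely monotone potential is a locally uniform limit on $(0,\infty)$ of members of $\mathcal V$. This gives the following consequence.

\begin{corollary}
The potentials which have no periodic ground state in $\R^3$ on some interval of densities are dense among completely monotone potentials, for locally uniform convergence.
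\end{corollary}

One might still expect every completely monotone energy to be minimized by lattices or by mixtures of lattices. This is false, even if lattices are replaced by crystals of any bounded complexity. Let $\mathcal F_{V,N}$ be the largest convex function satisfying $\mathcal F_{V,N}(\varrho(X))\le\varrho(X)E_V(X)$ for all periodic $X$ with at most $N$ particles per cell. It is the least energy per unit volume of macroscopic mixtures of such crystals.

\begin{theorem}[No bound on the unit cell]\label{thm:cells}
Let $v\in\mathcal V$ and $N\ge1$. By adding three arbitrarily small positive Gaussians to $v$, one obtains a potential $V$ such that, at some density,
\[
 \varrho\,\mathcal E_V(\varrho)<\mathcal F_{V,N}(\varrho).
\]
\end{theorem}

The geometric basis of both theorems is a rigidity property of the FCC packing. Put
\[
 \Lambda=\{z\in\Z^3:z_1+z_2+z_3\in2\Z\},\qquad
 \widehat f(k)=\int f(x)e^{-i\pi k\cdot x}\,dx.
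\]
The FCC lattice $\Lambda$ has minimal distance $\sqrt2$, density $1/2$ and covering radius $1$. Its reciprocal lattice $\Lambda^\sharp=\{k:k\cdot\Lambda\subset2\Z\}$ consists of the integer vectors whose coordinates have equal parity. The shortest nonzero ones have length $\sqrt3$.

\begin{theorem}[Rigidity of FCC]\label{thm:rigid}
Let $X\subset\R^3$ have mutual distances at least $\sqrt2$. Suppose that
\begin{equation}\label{eq:gap}
 \sum_{x\in X}\varphi(x)=\frac12\int\varphi
\end{equation}
for every Schwartz function with $\operatorname{supp}\widehat\varphi\subset\{|k|<\sqrt3\}$. Then $X$ is isometric to $\Lambda$.
\end{theorem}

These results do not determine the ground states of the unperturbed Yukawa or Gaussian potential. Our transition takes place at low density, where the small Gaussians are not negligible, and the tetragonal lattice is close to FCC rather than to BCC. Also, Theorem~\ref{thm:cells} does not exclude periodic ground states with more than $N$ particles per cell.

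The problem belongs to the theory of crystallization, surveyed in \cite{BL}. In dimensions $1$, $8$ and $24$, a single lattice is a ground state for all completely monotone potentials and all densities \cite{CK,CKMRV}. The recent preprint \cite{OAI} establishes the same in dimension $2$. Thus three is the first dimension in which Theorem~\ref{thm:main}(3) can hold. In dimensions $5$ and $7$, Cohn and Kumar \cite{CK2} found periodic configurations which beat the conjectured optimal lattices in the Gaussian core model.

In three dimensions, Flatley and Theil \cite{FT} proved FCC crystallization in the presence of a three-body term. S\"ut\H o \cite{Su1,Su2} found BCC and FCC ground states using potentials with compactly supported Fourier transform, which are not completely monotone. Among lattices, an FCC--tetragonal transition for the Lennard-Jones energy appears in \cite{LWLJ}, and the local optimality of cubic lattices, including its failure for wide Gaussians, is studied in \cite{Bet}. Condition \eqref{eq:gap} is a deterministic form of stealthiness; see \cite{CCV} for extremal problems and \cite{GL,LR} for rigidity of stealthy point processes. Our passage from lattices to deformed lattices is in the spirit of the Cauchy--Born estimates of \cite{CDKM,Th}. The mechanism behind Theorem~\ref{thm:cells}, in which a long-range repulsion frustrates phase separation, is familiar in physics \cite{SK}.

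The three terms of $V$ have different roles. At low density, $v$ acts as a steep core and favours FCC. The first Gaussian favours a tetragonal distortion. Their competition produces four wells in the space of strains, one cubic and three tetragonal. The second Gaussian is almost invisible on lattices near FCC, apart from its mean value. By Theorem~\ref{thm:rigid}, however, it charges an arbitrarily large energy for every defect. Away from the defects, we write the energy as a sum of lattice energies and a remainder which is quadratic in the second differences of the positions. A Fourier estimate controls this remainder and shows that interfaces between wells cost energy. The only deep result we use is the Hales--Ferguson proof of the Kepler conjecture \cite{Hales}. No new numerical computation is needed.

Section~\ref{sec:frames} introduces local labels, and Section~\ref{sec:rigid} proves Theorem~\ref{thm:rigid}. Sections~\ref{sec:harmonic} and~\ref{sec:CB} contain the Fourier estimate and the expansion of the energy. Section~\ref{sec:wells} constructs the potential and the two lattices. Section~\ref{sec:global} proves the global comparison, and Section~\ref{sec:final} deduces the main theorems.

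\section{Local labels}\label{sec:frames}

We describe how a configuration is labelled by $\Lambda$ where it resembles FCC. In Sections~\ref{sec:frames}--\ref{sec:global}, all configurations have mutual distances at least $13/10$. We write $\nu$ for the counting measure of $X$. Let $\NN$ be the twelve shortest vectors of $\Lambda$, and let $\NN_+$ contain one from each opposite pair, so that $\sum_{b\in\NN_+}bb^T=4I$. For functions on $\Lambda$, put
\[
 \nabla_bu=u(\cdot+b)-u,\qquad
 |\nabla u|^2=\sum_{b\in\NN}|\nabla_bu|^2,\qquad
 |\nabla^2u|^2=\sum_{b,b'\in\NN}|\nabla_b\nabla_{b'}u|^2.
\]

Fix $R\ge10$ and $0<\eta\le c/R$, with $c$ a small absolute constant. A \emph{frame} at $x\in X$ is a map $y:\Lambda\cap B_R\to X$ such that $y(0)=x$ and
\[
 |y(z)-x-Oz|<\eta\qquad(|z|\le R)
\]
for some orthogonal matrix $O$. We call $x$ \emph{good} if it has a frame, and \emph{bad} otherwise.

By separation, a frame labels all of $X\cap B(x,R-2)$. The twelve neighbours of $x$ determine $O$ up to $O(\eta)$ and a cubic symmetry. Hence a good point has exactly $48$ frames. If $b\in\NN$ and $y(b)$ is good, exactly one frame $\tau_by$ at $y(b)$ agrees with $y(\cdot+b)$ on their common domain.

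Set $\delta(x)=|\nabla^2y(0)|$ at good points and $\delta(x)=1$ at bad points, and define
\[
 F(y)=\frac18\sum_{b\in\NN}\nabla_by(0)\,b^T,\qquad
 \Delta_L(x)^2=\sum_{x'\in X\cap B(x,3L)}\delta(x')^2.
\]

\begin{lemma}\label{lem:chart}
There are absolute constants $c,C$ with the following property. If $L\ge10$ and $L^2\Delta_L(x)\le c$, then transporting a frame $y$ at $x$ by the maps $\tau_b$ defines a map $y:\Lambda\cap B_L\to X$. It satisfies $|\nabla^2y(z)|=\delta(y(z))$ for $|z|\le L-3$, and
\[
 |y(z)-x-F(y)z|\le CL^2\Delta_L(x).
\]
Its image contains $X\cap B(x,L/2)$.
\end{lemma}
\begin{proof}
Paths of at most $2L$ steps stay in $B(x,3L)$, where all points are good. Initially $|\nabla_by(0)-F(y)b|\le C\delta(x)$, since a function on $\NN$ which respects all additive relations is linear. Each step changes each of the twelve edge vectors by at most $\Delta_L(x)$. So a path with total step $z$ ends within $CL^2\Delta_L(x)<1/10$ of $x+F(y)z$. By separation, its endpoint depends only on $z$. Every $z\in\Lambda$ is reached in at most $|z|$ steps, and the first assertions follow. Finally, each point of $B(x,L/2)$ lies within $6/5$ of the image, so separation gives the last one.
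\end{proof}

\section{Rigidity of packings with a spectral gap}\label{sec:rigid}

We prove Theorem~\ref{thm:rigid}. The Kepler theorem provides large regions close to FCC. We show that the error decays exponentially inside such a region, and then continue the lattice across its boundary.

Call $X$ \emph{admissible} if it satisfies the hypotheses of Theorem~\ref{thm:rigid}. This class is closed under isometries and local limits. In the proof of the theorem we use frames with $R=10$, and put
\[
 d(x)=\min_{O\in O(3)}\ \max_{z\in\Lambda\cap B_{10}}\dist(x+Oz,X)\qquad(x\in X).
\]
This quantity is continuous under local convergence.

We use the Hales--Ferguson theorem in the following form \cite[\S1]{Hales}. In a saturated packing $X$ with distances at least $\sqrt2$, each point has a deficit $\operatorname{def}(x)\ge0$, and
\begin{equation}\label{eq:hales}
 \sum_{x\in X\cap B_L}\operatorname{def}(x)\le|B_L|-2\,\#(X\cap B_L)+O(L^2).
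\end{equation}
The deficit is a positive multiple of $8\,\mathrm{pt}-\sigma$, where $\sigma$ is Hales's score. It is a continuous function on a compact space of neighbourhoods, the decomposition stars. It vanishes only if $x$ has twelve neighbours at distance $\sqrt2$ in the FCC or HCP pattern. A packing in which every point has one of these two patterns is a close-packed stacking of triangular layers \cite[\S1.3]{HalesBook}.

\begin{lemma}\label{lem:balls}
If $X$ is admissible, some local limit of its translates is isometric to $\Lambda$.
\end{lemma}
\begin{proof}
Applying \eqref{eq:gap} to dilated test functions shows that $X$ has density $1/2$. Saturate $X$. By \eqref{eq:hales}, the added points have density zero and the mean deficit is zero. Hence there are balls of radii tending to infinity which contain no added point and on which the deficit tends uniformly to zero. Passing to a limit, we may assume that $X$ is a stacking of horizontal triangular layers at heights $2l/\sqrt3$, $l\in\Z$.

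A shortest reciprocal vector $g$ of a layer has $|g|^2=8/3$. The function $e^{i\pi g\cdot x}$ takes a constant value $a_l$ on layer $l$, and $a_{l+1}/a_l=e^{\pm2\pi i/3}$. Test \eqref{eq:gap} with $e^{i\pi g\cdot x}\varphi_0(x_1,x_2)\varphi_1(x_3)$, where $\widehat\varphi_1$ is supported in $\{k_3^2<1/3\}$ and $\widehat\varphi_0$ is supported near zero. It follows that the Fourier transform of the sequence $(a_l)$ vanishes on the arc $|\vartheta|<2\pi/3$.

Take a subsequential limit of the Ces\`aro autocorrelations of $(a_l)$. Its spectral measure is a probability measure supported where $\cos\vartheta\le-1/2$. The mean of $\cos\vartheta$ is $\Re(a_{l+1}\overline{a_l})=-1/2$. Thus $1+2\cos\vartheta=0$ on the support, and $|a_{l-1}+a_l+a_{l+1}|^2$ has mean zero along the subsequence. This quantity is $0$ when the three layers are in FCC position and $3$ otherwise. Therefore $X$ contains arbitrarily thick FCC slabs.
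\end{proof}

\begin{lemma}\label{lem:quadratic}
Let $X$ be admissible and $L$ large. If $d\le D$ on $X\cap B(x,3L)$ and $L^4D\le c$, then
\[
 d(x)\le CL^{11}D^2+Ce^{-cL}.
\]
\end{lemma}
\begin{proof}
After an isometry, Lemma~\ref{lem:chart} gives $x=0$ and $y(z)=z+u(z)$ on $\Lambda\cap B_L$, with $|u|\le CL^4D$. Let $\chi$ be the convolution of $e^{-|x|^2/L}$ with the uniform probability measures on the six segments $[-b/2,b/2]$, $b\in\NN_+$. Let $\chi_b>0$ be the same convolution with segment $b$ omitted. Then
\[
 b\cdot\nabla\chi(z)=\chi_b(z+b/2)-\chi_b(z-b/2).
\]
The part of $\chi$ with frequencies $|k|\ge1$, cut off smoothly, is $O(e^{-cL})$ in every Schwartz seminorm. Both $X$ and $\Lambda$ satisfy \eqref{eq:gap}, so $\sum_X\chi-\sum_\Lambda\chi=O(e^{-cL})$. Points outside $B_{L/3}$ contribute $O(e^{-cL})$ to these sums. Taylor's formula therefore gives
\[
 \sum_{z}\nabla\chi(z)\cdot u(z)=O(L^{11}D^2+e^{-cL}).
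\]
By summation by parts, the left side equals $-\frac14\sum_{z,\,b\in\NN_+}\chi_b(z+b/2)\,b\cdot\nabla_bu(z)$, up to $O(e^{-cL})$. Since $|\nabla_by|^2-2=2b\cdot\nabla_bu+|\nabla_bu|^2$, we obtain
\[
 \sum_{z,\,b\in\NN_+}\chi_b(z+b/2)\bigl(|\nabla_by(z)|^2-2\bigr)\le CL^{11}D^2+Ce^{-cL}.
\]
Every term on the left is nonnegative, because $X$ is a packing. Hence all edges with $|z|\le20$ have length $\sqrt2$ up to this error. These edges form tetrahedra and octahedra which are infinitesimally rigid and are joined along faces. The bound on $d(0)$ follows.
\end{proof}

\begin{lemma}\label{lem:half}
There is $D_0>0$ such that an admissible $X$ with $d\le D_0$ in a half-space is isometric to $\Lambda$.
\end{lemma}
\begin{proof}
Let the half-space be $x_3\le0$. Put $D_{n+1}=D_n^{3/2}$ and $L_n=A\log(1/D_n)$, with $A$ large and then $D_0$ small. By Lemma~\ref{lem:quadratic} and induction, $d\le D_n$ below the depth $3(L_0+\dots+L_{n-1})\le C\log(1/D_n)$. Thus $d(x)\le Ce^{cx_3}$.

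The isometries which match $\Lambda$ with $X$ at neighbouring points differ locally by $O(e^{cx_3})$. They therefore converge along each downward path, and neighbouring paths give the same limiting copy of $\Lambda$. So there is one isometric copy $\Lambda'$ of $\Lambda$ whose deep points are matched with those of $X$, with error $O(e^{cx_3})$.

Let $\varphi$ be a Schwartz function on $\R^2$ with $\operatorname{supp}\widehat\varphi\subset\{|k|^2<3\}$, and consider the measure on $\R$
\[
 \nu_\varphi=\sum_{x\in X}\varphi(x_1,x_2)\delta_{x_3}-\sum_{x\in\Lambda'}\varphi(x_1,x_2)\delta_{x_3}.
\]
By \eqref{eq:gap}, its Fourier transform vanishes near zero. For $g\in C_c^\infty(\R)$, the function $g*\nu_\varphi$ is bounded and decays exponentially at $-\infty$. Its Fourier transform is therefore the boundary value of a function holomorphic in a strip. Since it vanishes on an interval, it is zero. Hence $\nu_\varphi=0$, and the horizontal slices satisfy
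\begin{equation}\label{eq:slices}
 \sum_{X_h}\varphi=\sum_{\Lambda'_h}\varphi\qquad\text{at every height }h.
\end{equation}

Choose $\varphi_0>0$ with Fourier support in a very small disc. If $\Lambda'_h$ is empty, then so is $X_h$, by \eqref{eq:slices}. Otherwise $\Lambda'_h=x_0+\Sigma$, where $\Sigma\subset\R^2$ is a discrete group with minimal distance at least $\sqrt2$. The group $\{k\in\R^2:k\cdot\Sigma\subset2\Z\}$ is generated by vectors with $|k|^2\le8/3$. This is immediate in ranks zero and one. In rank two, the basis reciprocal to a reduced basis has lengths at most $2/(\sqrt2\sin60^\circ)=\sqrt{8/3}$.

For each such generator, insert the nonnegative function $\varphi_0(x)\bigl(1-\cos\pi k\cdot(x-x_0)\bigr)$ in \eqref{eq:slices}. The right side is zero, so $X_h\subset\Lambda'_h$. Inserting $\varphi_0$ gives equality. Thus $X=\Lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
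If $d\le D_0$ everywhere, apply Lemma~\ref{lem:half}. Suppose not. By Lemma~\ref{lem:balls}, there are arbitrarily large open balls in which $d\le D_0$. Enlarge each one until its boundary meets a point with $d>D_0$, move that point to the origin, and take a local limit. The limit is admissible, satisfies $d\le D_0$ in an open half-space, and has $d(0)\ge D_0$. This contradicts Lemma~\ref{lem:half}.
\end{proof}

\begin{corollary}[Detection of bad points]\label{cor:detect}
For all $R,\eta$ there are $c_2\in(0,1/10)$, $L>0$ and a Schwartz function $\phi$ with $\operatorname{supp}\widehat\phi\subset\{|k|<\sqrt3\}$ such that the following holds. If $X$ has mutual distances at least $\sqrt2-c_2$, then every bad point $x$ satisfies
\[
 \int_{B(x,L)}\bigl|\phi*(\nu-\tfrac12)\bigr|^2\ge c_2.
\]
\end{corollary}
\begin{proof}
Take $\widehat\phi_n$ smooth, positive for $|k|<\sqrt3-1/n$ and zero elsewhere. Being bad is preserved by local limits. If the assertion fails for $\phi_n$, compactness gives a packing $X_n$ with distances at least $\sqrt2$, a bad point at the origin, and $\phi_n*(\nu-\frac12)=0$. If this happens for every $n$, a local limit of the $X_n$ is admissible and has a bad point. This contradicts Theorem~\ref{thm:rigid}.
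\end{proof}

\section{The harmonic comparison for a wide Gaussian}\label{sec:harmonic}

We show that, for a wide Gaussian, the most unstable deformations of $\Lambda$ are the homogeneous diagonal strains.

Decompose a symmetric matrix as $e=\frac13(\tr e)I+e_D+e_O$, with $e_D$ diagonal and traceless and $e_O$ off-diagonal. Matrix norms are Frobenius norms. For $u:\Lambda\to\R^3$, define the linear strain $e(u)$ by
\[
 b^Te(u)(z)\,b=\tfrac12\,b\cdot\bigl(u(z+b)-u(z-b)\bigr)\qquad(b\in\NN_+).
\]
Fix a radial Schwartz function $\psi$ with $\widehat\psi(0)=1$ and $\operatorname{supp}\widehat\psi\subset\{|k|\le1\}$, and put
\[
 \Gamma(u)(z)=\sum_{z'\in\Lambda}\nabla\psi(z')\cdot u(z+z')+\tfrac12\tr e(u)(z).
\]
Let $w_1$ be the Gaussian with
\[
 \widehat w_1(k)=\frac4{c_t}\,e^{-t(|k|^2-3)},
\]
where $c_t=16t+o(1)$ is specified below. The second-order term of its energy at $\Lambda$ is
\[
 Q(u)=\frac14\sum_{z,z'\in\Lambda}\bigl(u(z)-u(z')\bigr)^TD^2w_1(z-z')\bigl(u(z)-u(z')\bigr).
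\]
By Poisson summation, the symbol of $Q$ on the wave $ue^{i\pi q\cdot z}$ is $\pi^2D_t(q,u)/c_t$, where
\[
 D_t(q,u)=\sum_{G\in\Lambda^\sharp}\Bigl[((G+q)\cdot u)^2e^{-t(|G+q|^2-3)}-(G\cdot u)^2e^{-t(|G|^2-3)}\Bigr].
\]
Put $e=\frac12(uq^T+qu^T)$. By cubic symmetry, the part of $D_t$ quadratic in $q$ is a unique combination of $|e_D|^2$, $|e_O|^2$ and $(\tr e)^2$. We define $-c_t$ to be the coefficient of $|e_D|^2$, and write this combination as $c_tQ_0(e)$.

\begin{proposition}\label{prop:harmonic}
There is an absolute constant $c_0>0$ with the following property. Given $K_0,\theta>0$, for all large $t$ we have
\begin{equation}\label{eq:Pi}
 Q_0(e)=-|e_D|^2+K_0(\tr e)^2+\Pi(e),
\end{equation}
where $\Pi$ is a positive combination of $(\tr e)^2$ and $|e_O|^2$. Moreover, for all finitely supported $u:\Lambda\to\R^3$ and $p:\Lambda\to\R$,
\begin{equation}\label{eq:harmonic}
 Q(u)+\sum_\Lambda p\,\Gamma(u)\ge\sum_\Lambda\Bigl[(Q_0-\Pi)(e(u))+2c_0|\nabla^2u|^2-\frac\theta2|\nabla p|^2\Bigr].
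\end{equation}
\end{proposition}
\begin{proof}
Let $i\pi\tilde e(q,u)$ and $i\pi\tilde\Gamma(q,u)$ be the symbols of $e(u)$ and $\Gamma(u)$. Thus $b^T\tilde eb=\pi^{-1}(b\cdot u)\sin(\pi q\cdot b)$. For $|u|=1$ and small $q$,
\begin{equation}\label{eq:symbols}
 \tilde e=e+O(|q|^3),\qquad
 \tilde\Gamma=\tfrac12\bigl(\tr\tilde e-(q\cdot u)\widehat\psi(q)\bigr)=O(|q|^3).
\end{equation}
We prove that, for any fixed $A$ and all large $t$,
\begin{equation}\label{eq:symbol}
 \frac{D_t(q,u)}{c_t}\ge-|\tilde e_D|^2+\frac{|q|^4}{20}+A\Bigl[(\tr\tilde e)^2+\frac{\tilde\Gamma^2}{|q|^2}\Bigr]
\end{equation}
for real unit vectors $u$ and for $q\ne0$ in the Voronoi cell of $\Lambda^\sharp$. On that cell, the symbols of $|\nabla p|^2$ and $|\nabla^2u|^2$ are comparable to $|q|^2$ and $|q|^4$. So \eqref{eq:symbol} implies \eqref{eq:harmonic} by Plancherel and Cauchy--Schwarz, once $A$ is large in terms of $K_0$ and $\theta$.

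\emph{Small frequencies.} Let $|q|\le1/10$ and $n=q\cdot u=\tr e$. For each of the four pairs $\pm G$ with $|G|^2=3$, write $a=G\cdot u$ and $g=G\cdot q$. Summing over the pairs, we have
\[
 \sum a^2=4,\qquad \sum a^2g^2=4n^2+8|e_O|^2,\qquad |q|^2=2|e_D|^2+2|e_O|^2-\tfrac13n^2.
\]
The terms with $|G|^2\le3$ contribute exactly
\begin{equation}\label{eq:first}
 n^2e^{t(3-|q|^2)}-8\bigl(1-e^{-t|q|^2}\bigr)
 +e^{-t|q|^2}\Bigl[4\sum(a\sinh tg-n\cosh tg)^2-8n^2\Bigr]
\end{equation}
to $D_t$. The other terms have $|G+q|^2>7/2$. Their sum is even in $q$, vanishes at $q=0$, and tends to zero in $C^4$ as $t\to\infty$. Expanding \eqref{eq:first}, we find
\[
 c_tQ_0(e)=-(16t+o(1))|e_D|^2+(32t^2+O(t))|e_O|^2+(e^{3t}+O(t^2))n^2.
\]
This proves \eqref{eq:Pi}.

Next use $4(x-x')^2\ge2x^2-4x'^2$ in \eqref{eq:first}, together with $8(x-1+e^{-x})\ge2\min(x^2,x)$ for $x\ge0$. For large $t$ this gives
\begin{align*}
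 D_t\ge{}&-c_t|e_D|^2-17t|e_O|^2+2e^{-t|q|^2}\sum a^2\sinh^2tg\\
 &+2\min(t^2|q|^4,t|q|^2)+e^{2t}n^2-|q|^4.
\end{align*}
If $|g|\ge|q|^2$, then $e^{-t|q|^2}\sinh^2tg\ge ct^2g^2$. Otherwise $a^2g^2\le3|q|^4$. Since $8|e_O|^2\le\sum a^2g^2$, it follows that
\[
 \frac{D_t}{c_t}\ge-|e_D|^2+\frac19\min(t|q|^4,|q|^2)-C|q|^4+e^tn^2.
\]
By \eqref{eq:symbols}, there is $q_0=q_0(A)>0$ such that \eqref{eq:symbol} holds for $|q|\le q_0$ and all large $t$.

\emph{The remaining frequencies.} Suppose that \eqref{eq:symbol} fails along a sequence with $t\to\infty$ and $|q|\ge q_0$. Let $(q,u)$ be a limit point. The subtracted terms in $D_t$ have a bounded sum, so the right side of \eqref{eq:symbol} is nonnegative at $(q,u)$. Moreover, $u$ is orthogonal to every $k\in q+\Lambda^\sharp$ with $|k|^2<3$, since otherwise $D_t/c_t\to\infty$.

By symmetry assume $q_1\ge q_2\ge q_3\ge0$. In the Voronoi cell, $q_1+q_2+q_3\le3/2$ and $q_1\le1$, so $|q|^2\le\frac32q_1$. Hence $q$ and $q-(1,1,\pm1)$ have squared length less than $3$. This forces $u=\pm(1,-1,0)/\sqrt2$ and $q_1=q_2\le3/4$. The vector $q-(2,0,0)$ is not orthogonal to $u$. Therefore $3\le4-4q_1+3q_1^2$, and $q_1\le1/3$.

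Exchanging the first two coordinates fixes $q$ and reverses $u$, so $\tr\tilde e=\tilde\Gamma=0$. Finally,
\[
 |\tilde e_D|^2\ge\tfrac12(\tilde e_{11}-\tilde e_{22})^2
 =\frac{\sin^2(\pi q_1)\cos^2(\pi q_3)}{\pi^2}\ge\frac{q_1^2}{\pi^2}\ge\frac{|q|^4}{\pi^2}.
\]
So the right side of \eqref{eq:symbol} is negative at $(q,u)$, a contradiction.
\end{proof}

\section{Expansion in lattice energies}\label{sec:CB}

We compare the energy at a good point with that of a lattice having the same local strain. The first-order errors cancel after summation. No global labelling of the configuration is required.

In this section $X$ is periodic with cell $\T$. Sums over $x$ run over one cell, and $\Nb$ is the number of bad points in it. The strain $\eps(y)$ of a frame is the symmetric matrix defined by
\[
 b^T\eps(y)\,b=\tfrac14\bigl(|\nabla_by(0)|^2+|\nabla_{-b}y(0)|^2\bigr)-1\qquad(b\in\NN_+).
\]
Its linearization at the identity is $e(u)$. The lattice $\Lambda_\eps=(I+2\eps)^{1/2}\Lambda$ has strain $\eps$ and density $\varrho(\eps)=\frac12\det(I+2\eps)^{-1/2}$.

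For a radial Schwartz function $g$, put
\[
 S_g(\eps)=\sum_{z\in\Lambda_\eps}g(z),\qquad W_g(\eps)=\frac12S_g(\eps)+\frac{P_g}{\varrho(\eps)}.
\]
Here $P_g$ is chosen so that $DW_g(0)=0$, which is possible by cubic symmetry. It depends linearly and continuously on $g$. Since $w_1$ is decreasing, $P_{w_1}>0$.

Fix a smooth radial $\beta\ge0$, positive on $B_2$ and supported in $B_3$. Assign to a good point the volume $\vol(x)=\int\beta(\cdot-x)/(\beta*\nu)$, so that $\sum_{x\text{ good}}\vol(x)\le|\T|$. With $y$ any frame at $x$, define
\[
 \Psi_g(x)=(g*\nu)(x)-S_g(\eps(y)),\qquad \Psi_{\vol}(x)=\vol(x)-\frac1{\varrho(\eps(y))}.
\]
Write $\|\delta\|^2=\sum_x\delta(x)^2$. For a periodic function $a$ on $X$, let $\|\nabla a\|^2$ be the sum of $|a_x-a_{x'}|^2$ over good $x$ in a cell and their good neighbours $x'$.

A frame is \emph{interior} if no bad point lies within $2R$ of its base point. It then has shifts $\tau_zy$ for $|z|\le R$, and each map $\tau_z$ is injective. Fix a matrix $O$ for every frame, and associate with an interior frame the fields
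\[
 u(z)=O^T(y(z)-y(0))-z,\qquad a(z)=a_{y(z)}.
\]
For an expression $A$ in these fields, let $\langle A\rangle$ be $1/48$ times the sum of $A(0)$ over the interior frames in a cell. There are $O(R^3\Nb)$ other frames. Hence shifting a bounded expression by $|z|\le R/2$, or including the other frames, changes such a sum by $O_R(\Nb)$. In doing so one must also change $O$, but the matrices of $y$ and $\tau_zy$ differ by only $O(\eta)$.

\begin{proposition}\label{prop:CB}
Let $a,p$ be periodic functions on $X$ vanishing at bad points, with $|a|\le1$ and $|p|\le\eta$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item There are an absolute constant $C$ and a fixed Schwartz seminorm $\|\cdot\|_*$ such that
\[
 \Bigl|\sum_xa_x\Psi_g(x)\Bigr|\le C\|g\|_*\bigl(\|\delta\|^2+\|\nabla a\|^2\bigr).
\]
The same holds for $\Psi_{\vol}$, without the factor $\|g\|_*$.
\item The quadratic Taylor term of $W_{w_1}$ at zero is $Q_0$.
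\item For every $\iota>0$ there is a finite-range quadratic form $\mathbf r(u,p)$ in $\nabla^2u$ and $\nabla p$ with two properties. First, all finitely supported fields on $\Lambda$ satisfy
\begin{equation}\label{eq:positive}
 \sum_\Lambda\Bigl[\mathbf r(u,p)+\Pi(e(u))+\theta|\nabla p|^2-c_0|\nabla^2u|^2\Bigr]\ge0.
\end{equation}
Second, if $R$ is large and then $\eta$ is small,
\[
 \Bigl|\sum_{x\text{ good}}\bigl(\tfrac12\Psi_{w_1}+P_{w_1}\Psi_{\vol}+p\Psi_\psi\bigr)-\langle\mathbf r(u,p)\rangle\Bigr|
 \le\iota\bigl(\|\delta\|^2+\|\nabla p\|^2\bigr)+C\Nb,
\]
where $C$ depends only on $t$, $\iota$ and $R$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Psi$ be either $\Psi_{\vol}$, with $L=10$, or $\Psi_g$, with $g$ supported in $B_L$, $L\ge10$ and $\|g\|_{C^3}\le1$. Call $x$ \emph{regular} if Lemma~\ref{lem:chart} applies at radius $L'=CL$, with $C$ large, and write $\Delta=\Delta_{2L'}(x)$.

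At a regular point, $\Psi$ is a smooth function of $(y(z))_{|z|\le2L}$, with three derivatives bounded by $CL^C$. It vanishes on affine maps, and is invariant under isometries and under $y\mapsto-y(-\,\cdot)$. Consequently its differential at $z\mapsto Fz$ annihilates affine maps and even maps. In particular it annihilates all polynomials of degree at most two.

By the discrete Taylor formula, this differential is a combination of third differences. If $b_1,b_2,b_3\in\NN$ is a basis of $\Lambda$, it can thus be written as
\[
 \sum_i\bigl[J_{i,F}(y(\cdot+b_i))-J_{i,F}(y)\bigr].
\]
Here $J_{i,F}$ is linear in the second differences within distance $CL$, with coefficients smooth in $F$ and of size $O(L^C)$.

Both $y(z)-y(0)-F(y)z$ and $F(\tau_{b_i}y)-F(y)$ are linear in second differences. Put $J_i(y)=J_{i,F(y)}(y)$. Taylor's formula at $F(y)$ gives
\begin{equation}\label{eq:flux}
 \Psi(y)=\sum_i\bigl[J_i(\tau_{b_i}y)-J_i(y)\bigr]+\mathbf q_{F(y)}(y)+O(L^C\Delta^3),
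\end{equation}
where $\mathbf q_F$ is quadratic in second differences, with coefficients of the same kind.

Set $J_i=0$ at points that are not regular. If $x$ or one of its neighbours is not regular, then $\Delta\ge cL^{-2}$, while $\Psi$ and the $J_i$ are $O(L^C)$. So at every frame, $\Psi$ equals the sum in \eqref{eq:flux} up to $O(L^C\Delta^2)$. Multiply by $a$, sum over frames, and move the differences onto $a$. Since $|J_i|\le CL^C\Delta$ and $\sum_x\Delta^2\le CL^3\|\delta\|^2$, we obtain (a) with constant $CL^C$. A smooth dyadic decomposition of $g$ proves (a) in general. It also defines $\mathbf q_I$ and $J_{i,I}$ for every Schwartz $g$, with coefficients whose absolute sum is at most $C\|g\|_*$.

To identify these forms, apply \eqref{eq:flux} to $y(z)=z+hu(z)$, with $u$ finitely supported and $h\to0$. For $\Psi_\psi$ we have $S_\psi=\varrho$ by Poisson summation, and the terms of order $h$ give
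\[
 \Gamma(u)=\sum_i\nabla_{b_i}J_{i,I}(u).
\]
For $\frac12\Psi_{w_1}+P_{w_1}\Psi_{\vol}$, sum over $\Lambda$. The sum of the volumes is unchanged by the perturbation, and $DW_{w_1}(0)=0$. So the terms of order $h^2$ give
\[
 \sum_\Lambda\mathbf q_I(u)=Q(u)-\frac12\sum_\Lambda D^2W_{w_1}(0)[e(u),e(u)].
\]
The left side has symbol $O(|q|^4)$. Comparing the terms quadratic in $q$, and using cubic symmetry, proves (b).

With these two choices of $J_{i,I}$ and $\mathbf q_I$, the form
\[
 \mathbf q_I(u)-\sum_i\nabla_{b_i}p\;J_{i,I}(u(\cdot+b_i))
\]
has sum $Q(u)-\sum Q_0(e(u))+\sum p\,\Gamma(u)$. Let $\mathbf r$ be its truncation to a large finite number of dyadic pieces. Then \eqref{eq:harmonic} implies \eqref{eq:positive}.

For the last estimate, the omitted pieces are controlled by (a). For the retained pieces, interior points are regular and have $\Delta=O(\eta)$ and $F(y)=O+O(\eta)$. In \eqref{eq:flux} we may therefore replace $F(y)$ by $O$ and discard the cubic remainder. We may also discard the quadratic term of $p\Psi_\psi$, since $|p|\le\eta$. After summation by parts, the total error is $O(\eta)(\|\delta\|^2+\|\nabla p\|^2)+O_R(\Nb)$.
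\end{proof}

\section{The potential and the two lattice branches}\label{sec:wells}

We now rescale the problem, define $V$, and locate the two competing lattices. For large $\lambda$ put
\[
 s=-\frac{\lambda v'(\sqrt2\lambda)}{\sqrt2\,v(\sqrt2\lambda)},\qquad
 v_s(r)=\frac{v(\lambda r)}{s^2v(\sqrt2\lambda)},\qquad
 g_s(x)=s^2v_s\bigl(\sqrt{2+2x/s}\bigr).
\]
As $\lambda\to\infty$, the most slowly decaying term of $v$ dominates. Hence $s\to\infty$ like $\lambda$ or $\lambda^2$, and $g_s(x)\to e^{-x}$ locally uniformly with all derivatives. Also $v_s\to0$ on $r\ge3/2$ in every Schwartz seminorm. Being completely monotone as a function of $x$, $g_s$ is log-convex. Since $g_s(0)=1$ and $g_s'(0)=-1$,
\begin{equation}\label{eq:exp}
 g_s(x)\ge e^{-x}\qquad(x>-s).
\end{equation}
The nearest-neighbour energy of $\Lambda_{e/s}$ is $s^{-2}H_s(e)$, where
\[
 H_s(e)=\sum_{b\in\NN_+}g_s(b^Teb)\ \longrightarrow\ H(e)=2\sum_{i<j}\exp(-e_{ii}-e_{jj})\cosh(2e_{ij}).
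\]

\begin{lemma}[Four wells]\label{lem:wells}
There are $\tau_*\in\R$ and $\alpha>0$ such that $U(e)=H(e)-|e_D|^2$ has exactly four global minimizers on $\{\tr e=\tau_*\}$, all nondegenerate. They are $e_0^*=\tau_*I/3$ and the matrices $e_1^*,e_2^*,e_3^*$ obtained by adding to it a permutation of $\diag(\alpha,\alpha,-2\alpha)$.
\end{lemma}
\begin{proof}
For a fixed diagonal, $H$ has a unique nondegenerate minimum at $e_O=0$. If $e_O=0$, $\tr e=\tau$ and $e_D=\diag(x)$, then $U=2e^{-2\tau/3}\sum_ke^{x_k}-|x|^2$.

On the plane $\sum x_k=0$, consider the ratio $(\sum e^{x_k}-3)/|x|^2$. It tends to $1/2$ at zero and to infinity at infinity. At $x=(a,a,-2a)$ it equals $\frac12-\frac a6+O(a^2)$, and its power series shows that it exceeds $1/2$ for $a<0$. So it attains a minimum $c_*\in(0,1/2)$. Define $\tau_*$ by $2e^{-2\tau_*/3}=1/c_*$. The minimizers of $U$ are then $x=0$ and the minimizers of the ratio. The first is nondegenerate because $c_*<1/2$.

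At any minimizer, the strictly convex function $\varphi(x)=e^x-2c_*x$ takes equal values at the three coordinates. A nonzero minimizer is therefore a permutation of $(\alpha,\alpha,-2\alpha)$, with $\alpha>0$. Since $\varphi(\alpha)=\varphi(-2\alpha)$, we have $\varphi'(\alpha)>0$. This gives nondegeneracy in the direction $(1,-1,0)$.

Finally, the third derivative of $2e^a+e^{-2a}-3-6c_*a^2$ has only one zero, which is simple. So this function has at most four zeros with multiplicity. It has multiple zeros at $0$ and $\alpha$. Hence $\alpha$ is unique and the second derivative there is positive. The mixed second derivative vanishes by symmetry.
\end{proof}

\begin{lemma}\label{lem:coercive}
There are absolute constants $K_0$ and $c_1\in(0,\alpha/2)$ such that the following holds for large $s$. Suppose $|e_j-e_j^*|\le c_1$ for $0\le j\le3$. If $e_j$ is a nearest one of these four matrices to $e_j+\xi$, then
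\[
 H_s(e_j+\xi)-H_s(e_j)-DH_s(e_j)\xi-|\xi_D|^2+K_0(\tr\xi)^2\ge2c_1|\xi|^2.
\]
\end{lemma}
\begin{proof}
Otherwise there are counterexamples with $K_0,s\to\infty$ and $c_1\to0$. Since $H_s$ is convex, $\tr\xi/|\xi|\to0$. If $\xi\to0$, we contradict nondegeneracy. If $\xi$ has a finite nonzero limit, then in the limit $U(e_j^*+\xi)\le U(e_j^*)$. So $e_j^*+\xi$ is another well, contrary to the choice of $j$. If $|\xi|\to\infty$, then $b^T\xi b\le-c|\xi|$ for some $b$, because $\sum_{\NN_+}b^T\xi b=4\tr\xi$. By \eqref{eq:exp}, the left side then grows exponentially in $|\xi|$, again a contradiction.
\end{proof}

Take this $K_0$ in Proposition~\ref{prop:harmonic}. Given $k_0\in(1,\sqrt3)$ and a large $T$, define the rescaled potential by
\begin{equation}\label{eq:V}
 V=v_s+w_1+w_2,\qquad \widehat w_2(k)=e^{-T(|k|^2-k_0^2)},\qquad K=\widehat w_2(0).
\end{equation}

Let $w^\flat$ be obtained by multiplying $\widehat w_2$ by a fixed smooth radial cutoff, equal to one near $\{|k|\le k_0\}$ and supported in $\{|k|<\sqrt3\}$. Let $v^\flat$ be $v_s$ times a smooth cutoff equal to one for $r\le3/2$ and to zero for $r\ge7/4$. Both cutoffs take values in $[0,1]$. Then
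\[
 V=v^\flat+w^\flat+f,
\]
and $f\to w_1$ in the Schwartz topology as $T,s\to\infty$. In particular $P_f>0$.

We introduce a parameter $\sigma$ and put
\[
 \bar\varrho=\tfrac12(1-\sigma/s),\qquad P=P_f+\tfrac12K\bar\varrho^2.
\]
For a periodic measure $m$ with Fourier coefficients $m(k)$, let $\II(m)=\frac12|\T|\sum_k\widehat{w^\flat}(k)|m(k)|^2$. For periodic $X$ with $N$ particles per cell, define
\begin{equation}\label{eq:enthalpy}
 \HH(X)=\frac12\sum_x\sum_{x'\ne x}v^\flat(|x-x'|)+\frac12\sum_x(f*\nu)(x)+P_f|\T|+\II(\nu-\bar\varrho).
\end{equation}
Expanding the last term shows that
\begin{equation}\label{eq:physical}
 E_V(X)+\frac P{\varrho(X)}=\frac{\HH(X)}N+K\bar\varrho-\frac{f(0)+w^\flat(0)}2.
\end{equation}
Thus $\HH/N$ is, up to a constant, the enthalpy per particle at pressure $P$. Put
\[
 \omega(\eps)=s^{-2}H_s(s\eps)+W_f(\eps)+\frac{K(\varrho(\eps)-\bar\varrho)^2}{2\varrho(\eps)}.
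\]
If $\eps=O(1/s)$ and $s$ is large, the supports of the cutoffs give $\HH/N=\omega(\eps)$ for $X=\Lambda_\eps$.

\begin{lemma}[The two branches]\label{lem:branches}
There is an absolute $\sigma_0>0$ such that the following holds for $T$ large, then $s$ large, and $|\sigma-\tau_*|\le\sigma_0$. The function $\omega$ has diagonal critical points $\eps_j=e_j/s$, $0\le j\le3$, smooth in $\sigma$, with $|e_j-e_j^*|\le c_1$. The lattice $\Lambda_{\eps_0}$ is FCC, and the other three are isometric tetragonal lattices. Moreover:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The densities $\varrho(\eps_j)$ decrease strictly in $\sigma$, and $\varrho(\eps_1)<\varrho(\eps_0)$.
\item The difference $\omega(\eps_1)-\omega(\eps_0)$ decreases strictly in $\sigma$ and vanishes at an interior point $\sigma_c$.
\item The numbers $p_j=K(\varrho(\eps_j)-\bar\varrho)/\varrho(\eps_j)$ are $O_t(1/s)$. With an absolute constant $C$,
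\[
 |p_1-p_0|\le\frac Cs,\qquad|\tr\eps_1-\tr\eps_0|\le\frac C{Ks}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry, it suffices to find critical points among diagonal matrices. Fix $T$ and let $s\to\infty$. Then $s^2(\omega(e/s)-W_f(0))$ converges locally, with all derivatives, to
\[
 H(e)+Q_T(e)+\frac K4(\tr e-\sigma)^2.
\]
Here $Q_T$ is a cubic-invariant quadratic form, and $Q_T\to Q_0$ as $T\to\infty$, by Proposition~\ref{prop:CB}(b).

On diagonal matrices of fixed trace $\tau$, the function $H+Q_0$ equals $U$ plus a constant. By Lemma~\ref{lem:wells} and the implicit function theorem, $H+Q_T$ has four nondegenerate local minima $e_j(\tau)$ there, for $\tau$ near $\tau_*$ and $T$ large. They retain the symmetries of the $e_j^*$. Their values $U_j(\tau)$ have derivatives bounded uniformly in $T$, and
\[
 U_1'(\tau)-U_0'(\tau)=-\tfrac23\bigl(H(e_1(\tau))-H(e_0(\tau))\bigr).
\]
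At $\tau=\tau_*$, in the limit $T\to\infty$, we have $U_1=U_0$ and $U_1'-U_0'=-4\alpha^2$. Choose $\sigma_0$ so small that $U_1'-U_0'\in(-5\alpha^2,-3\alpha^2)$ and $|e_j(\tau)-e_j^*|<c_1$ for $|\tau-\tau_*|\le2\sigma_0$ and large $T$.

Now $U_j(\tau)+K(\tau-\sigma)^2/4$ has a nondegenerate minimum at
\[
 \tau_j=\sigma-\frac{2U_j'(\sigma)}K+O_t(K^{-2}),
\]
with value $U_j(\sigma)+O_t(1/K)$. Both expansions hold in $C^1$. As $s\to\infty$, we have $s(1-2\varrho(\eps_j))\to\tau_j$ and $sp_j\to K(\sigma-\tau_j)$. Also $K(\tau_1-\tau_0)$ lies between two positive absolute constants. So (i)--(iii) hold strictly in the limit, and they persist for large $s$ by the implicit function theorem.
\end{proof}

\section{Global comparison}\label{sec:global}

We show that the two branches minimize the enthalpy among all separated periodic configurations, whatever their period.

\begin{theorem}\label{thm:global}
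There are $t$, $k_0$, $T$ and $c_2>0$ such that the following holds for all large $s$ and all $|\sigma-\tau_*|\le\sigma_0$. If $X$ is periodic, with $N$ particles per cell and mutual distances at least $\sqrt2-c_2$, then
\[
 \HH(X)\ge N\omega_*,\qquad\omega_*=\min_j\omega(\eps_j).
\]
Equality holds exactly when $X$ is isometric to a lattice $\Lambda_{\eps_j}$ with $\omega(\eps_j)=\omega_*$.
\end{theorem}

The proof uses an averaging scale $m$ and a block size $M$. The parameters are chosen in the order
\begin{equation}\label{eq:order}
 \theta,\quad t,\quad\mathbf r,\quad m,\quad M,\quad R,\quad\eta,\quad(\phi,c_2,k_0),\quad T,\quad s.
\end{equation}
Here $\phi,c_2$ come from Corollary~\ref{cor:detect}, and $k_0\in(1,\sqrt3)$ satisfies $\operatorname{supp}\widehat\phi\subset\{|k|<k_0\}$. Once $\theta$ and $t$ are fixed, $o(1)$ denotes a quantity that can be made arbitrarily small by the later choices, uniformly in $X$ and $\sigma$. The constants in the terms $O(\Nb)$ never depend on $T$ or $s$.

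For a frame $y$, let $\eps_{j(y)}$ be a nearest well to $\eps(y)$, with preference for $j=0$ in a tie. Put $\xi(y)=\eps(y)-\eps_{j(y)}$. The quantities $|\xi|$, $\Pi(\xi)$ and $p_x:=p_{j(y)}$ depend only on the base point $x$. Set $p_x=0$ at bad points, and define
\[
 \DD=\sum_{x\text{ good}}\bigl(\delta(x)^2+|\xi|^2\bigr).
\]
Distinct wells are at distance at least $c/s$, and $|\eps(\tau_by)-\eps(y)|\le C\delta(x)$. Together with Lemma~\ref{lem:branches}(iii), this gives
\begin{equation}\label{eq:jumps}
 s^{-2}\,\#\{(y,b):j(\tau_by)\ne j(y)\}+\|\nabla p\|^2\le C_1\DD,
\end{equation}
with $C_1$ absolute. We fix $\theta=\min(c_0,c_1)/(2C_1)$.

We first transfer \eqref{eq:positive} from $\Lambda$ to $X$. The orientation of the frames may vary arbitrarily over long distances, so we apply it only to the high-frequency part of the displacement.

\begin{lemma}\label{lem:localize}
We have
\[
 \bigl\langle\mathbf r(u,p)+\Pi(\xi)+\theta|\nabla p|^2-c_0|\nabla^2u|^2\bigr\rangle\ge-o(1)\DD-O(\Nb).
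\]
\end{lemma}
\begin{proof}
Let $S_0$ average over a lattice cube of side $m$, and put $S=S_0^*S_0$. The kernel of $S$ is an even probability measure whose first differences have $\ell^1$ norm $O(1/m)$. Its symbol lies in $[0,1]$.

In an interior frame, regard $\xi(z)=\xi(\tau_zy)$ and $\bar\eps(z)=\eps_{j(\tau_zy)}$ as fields, and put
\[
 u'=(1-S)u,\qquad p'=(1-S)p.
\]
Since $1-S$ annihilates affine functions, $u'$ is a finite combination of second differences of $u$, and $p'$ is a finite combination of first differences of $p$. The field $\xi+\bar\eps-e(u)$ is quadratic in $\nabla u=O(\eta)$. Hence
\begin{equation}\label{eq:nonlinear}
 \nabla e(u)=\nabla\xi+\nabla\bar\eps+O(\eta\delta).
\end{equation}

We claim that
\begin{equation}\label{eq:low}
 \bigl\langle|S\nabla^2u|^2+|S\nabla p|^2\bigr\rangle\le C(m^{-1}+\eta^2)\DD+O(\Nb).
\end{equation}
For quadratic polynomials, $\partial_j\partial_ku_i=\partial_je_{ik}+\partial_ke_{ij}-\partial_ie_{jk}$. So every second difference of a general $u$ is a fixed combination of first differences of $e(u)$ and third differences of $u$. Apply $S$ and use \eqref{eq:nonlinear}. By Young's inequality, the third differences and $\nabla\xi$ contribute at most $Cm^{-2}\DD$. For the remaining term, $|S\nabla\bar\eps|\le C/(ms)$ pointwise, while $\langle|S\nabla\bar\eps|\rangle\le Cs\DD$ by \eqref{eq:jumps}. Its contribution is thus at most $C\DD/m$. The same argument applies to $p-p_0$. This proves \eqref{eq:low}.

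The wells are diagonal, so $\Pi$ sees only the trace of $\bar\eps$. The jumps of this trace are at most $C/(Ks)$. From \eqref{eq:jumps} and \eqref{eq:nonlinear} we obtain
\begin{equation}\label{eq:trace}
 \bigl\langle\Pi\bigl(e(u')-(1-S)\xi\bigr)\bigr\rangle\le C_{t,m}(\eta^2+K^{-2})\DD+O(\Nb).
\end{equation}
By \eqref{eq:low}, \eqref{eq:trace} and Cauchy--Schwarz, the left side of the lemma differs by $o(1)\DD+O(\Nb)$ from $\langle\mathcal A\rangle$, where
\[
 \mathcal A=\Bigl[\mathbf r(u',p')+\Pi(e(u'))+\theta|\nabla p'|^2-c_0|\nabla^2u'|^2\Bigr]+\Bigl[\Pi(\xi)-\Pi((1-S)\xi)\Bigr].
\]

View $\mathcal A$ as a finite-range quadratic form in the field $\mathbf w=(u',p',\xi)$. For an arbitrary finitely supported field, its sum over $\Lambda$ is nonnegative. This follows from \eqref{eq:positive} for the first bracket, and from $0\le S\le1$ for the second.

In each interior frame, replace $\mathbf w$ by zero outside a lattice cube $\mathcal C$ with $M^3$ points, centred at the origin. With constants and a boundary width independent of $M$, we get
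\[
 \sum_{z\in\mathcal C}\mathcal A(z)\ge-C\sum_{z\text{ near }\partial\mathcal C}|\mathbf w(z)|^2.
\]
Sum this over interior frames. Passing from $y$ to $\tau_zy$ shifts $\mathbf w$ and rotates $u'$ by $O(\eta)$. Also $\langle|\mathbf w|^2\rangle\le C_m\DD$. Since the maps $\tau_z$ are injective,
\[
 M^3\langle\mathcal A\rangle\ge-C(M^2+\eta M^3)\DD-O(\Nb).
\]
Division by $M^3$ completes the proof.
\end{proof}

Next we estimate the long-range term. Its size is not bounded uniformly in $T$, so we complete a square instead of expanding it.

\begin{lemma}\label{lem:dual}
There are numbers $A_T\to\infty$ as $T\to\infty$ such that, for large $s$,
\[
 \II(\nu-\bar\varrho)\ge\sum_{x\text{ good}}\Bigl[p_x(\varrho(\eps)-\bar\varrho)-\frac{p_x^2\varrho(\eps)}{2K}+p_x\Psi_\psi(x)\Bigr]+A_T\Nb-o(1)\DD.
\]
\end{lemma}
\begin{proof}
Let $h$ be the periodic function with Fourier coefficients $\widehat\psi(k)(p\nu)(k)/\widehat w_2(k)$. Define $\chi$ by $\widehat\chi=\widehat\psi^{\,2}/\widehat w_2$. Since $k_0>1$, we have $\chi\to0$ in the Schwartz topology as $T\to\infty$. Completing the square gives
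\[
 \II(\nu-\bar\varrho)=\II(\nu-\bar\varrho-h)+\sum_xp_x\bigl((\psi*\nu)(x)-\bar\varrho\bigr)-\frac12\sum_x\sum_{x'}p_xp_{x'}\chi(x-x').
\]
The double sum equals
\[
 \sum_xp_x^2(\chi*\nu)(x)-\frac12\sum_x\sum_{x'}(p_x-p_{x'})^2\chi(x-x').
\]

Two points at distance at most $L$ either have a bad point within distance $CL$, or are joined by at most $CL$ steps between good neighbours. So the last sum is $O(\|\chi\|_*)(\|\nabla p\|^2+\Nb)$. By Poisson summation, $S_\psi=\varrho$ and $S_\chi=\varrho/K$. Proposition~\ref{prop:CB}(a), with $a=p^2$, and \eqref{eq:jumps} now give the bracket in the lemma, up to $o(1)(\DD+\Nb)$.

It remains to bound $\II(\nu-\bar\varrho-h)$ below. The minimum of $\widehat{w^\flat}$ on $\operatorname{supp}\widehat\phi$ tends to infinity with $T$. Hence this term is at least an arbitrarily large multiple of $\int_\T|\phi*(\nu-\bar\varrho-h)|^2$. For fixed $T$, we have $\bar\varrho\to1/2$ and $\|h\|_\infty\to0$ as $s\to\infty$. The balls in Corollary~\ref{cor:detect} have bounded overlap. So the integral is at least $c\Nb$, with $c>0$ independent of $T$ and $s$.
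\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Consider the terms of \eqref{eq:enthalpy}. At a good point, convexity of $g_s$, applied to opposite edges, bounds the contribution of $v^\flat$ below by $s^{-2}H_s(s\eps)$. At a bad point, that contribution is nonnegative. The quantities $f*\nu$ and $\omega_*$ are bounded independently of $T$ and $s$. Also $P_f|\T|\ge P_f\sum_{x\text{ good}}\vol(x)$.

Together with Lemma~\ref{lem:dual}, these bounds give
\begin{align}\label{eq:assembled}
 \HH(X)-N\omega_*\ge{}&\sum_{x\text{ good}}\Bigl[\omega_{j}(\eps)-\omega_*+\tfrac12\Psi_f+P_f\Psi_{\vol}+p\Psi_\psi\Bigr]\notag\\
 &+A_T\Nb-O(\Nb)-o(1)\DD,
\end{align}
where $j=j(y)$ and, with $\varrho=\varrho(\eps)$,
\begin{align*}
 \omega_j(\eps)&=s^{-2}H_s(s\eps)+W_f(\eps)+p_j(\varrho-\bar\varrho)-\frac{p_j^2\varrho}{2K}\\
 &=\omega(\eps)-\frac{\bigl(K(\varrho-\bar\varrho)-p_j\varrho\bigr)^2}{2K\varrho}.
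\end{align*}

The second expression and the definition of $p_j$ show that $\omega_j(\eps_j)=\omega(\eps_j)$ and $D\omega_j(\eps_j)=0$. In the first expression, the terms other than $H_s$ have Hessian $2Q_0+o(1)$ on $|\eps|\le C\eta$, by Proposition~\ref{prop:CB}(b). Lemma~\ref{lem:coercive} and \eqref{eq:Pi} therefore yield
\[
 \omega_j(\eps)\ge\omega_*+c_1|\xi|^2+\Pi(\xi).
\]

By Proposition~\ref{prop:CB}(a), we may replace $f$ by $w_1$ in the remaining terms of \eqref{eq:assembled}. By part (c), their sum is $\langle\mathbf r(u,p)\rangle$ up to $o(1)\DD+O(\Nb)$. Lemma~\ref{lem:localize} and \eqref{eq:jumps} now give
\[
 \HH(X)-N\omega_*\ge\bigl(\min(c_0,c_1)-C_1\theta-o(1)\bigr)\DD+(A_T-C)\Nb,
\]
where $C$ is independent of $T$ and $s$. Choosing the parameters as in \eqref{eq:order}, we conclude that
\[
 \HH(X)-N\omega_*\ge\tfrac14\min(c_0,c_1)\,\DD+\Nb.
\]

If $\HH(X)=N\omega_*$, there are no bad points and $\delta=\xi=0$. Lemma~\ref{lem:chart} then shows that $X$ is isometric to some $\Lambda_{\eps_j}$. For this lattice $\HH=N\omega(\eps_j)$, which gives the equality statement.
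\end{proof}

\section{The transition and the main theorems}\label{sec:final}

We remove the assumptions of separation and periodicity, and then fix the density. Let $V$ be as in \eqref{eq:V}, and let $\mu=\mu(\sigma)$ be the right side of \eqref{eq:physical} with $\HH/N$ replaced by $\omega_*$.

\begin{proposition}\label{prop:all}
For large $s$ and $|\sigma-\tau_*|\le\sigma_0$, every configuration $X$ of positive finite density satisfies
\begin{equation}\label{eq:all}
 E_V(X)+\frac P{\varrho(X)}\ge\mu.
\end{equation}
For periodic $X$, equality holds exactly for the lattices in Theorem~\ref{thm:global}.
\end{proposition}
\begin{proof}
As $s\to\infty$, the number $\mu$ stays bounded, while $V(\sqrt2-c_2)\to\infty$ by \eqref{eq:exp}. So we may assume that $V(\sqrt2-c_2)>\mu$.

Let $X$ be periodic, and choose a period lattice with no nonzero vector shorter than $2$. If two particles are closer than $\sqrt2-c_2$, delete one of them with its translates. Since $V\ge0$, this strictly lowers $NE_V+P|\T|-\mu N$. After finitely many deletions, Theorem~\ref{thm:global} applies. This proves the periodic case. The argument also excludes equality if coincident particles are allowed.

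Now let $Y$ be a finite set in a cube of side $\ell$, with total pair energy $\mathcal U(Y)$. Delete close particles in the same way, and repeat the remaining set with period $\ell+2$. The interaction between different copies is $O(\ell^2)$ per cell, uniformly in $Y$. Hence
\[
 \mathcal U(Y)-\mu\,\#Y+P\ell^3\ge-O(\ell^2).
\]
For a general $X$, cover $B_L$ by such cubes and discard the nonnegative interactions between them. Letting $L\to\infty$ and then $\ell\to\infty$ gives \eqref{eq:all}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:branches}, the FCC branch attains $\omega_*$ for $\sigma\le\sigma_c$, and its densities fill an interval $[\varrho_3,\varrho_4]$. The tetragonal branch attains $\omega_*$ for $\sigma\ge\sigma_c$, and its densities fill an interval $[\varrho_1,\varrho_2]$. The endpoints $\varrho_2<\varrho_3$ are the two densities at $\sigma_c$. Proposition~\ref{prop:all}, applied with the appropriate $\sigma$, proves (1) and (2).

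Take $\sigma=\sigma_c$ and $\varrho_2<\varrho<\varrho_3$. Both lattices have energy $\mu\varrho_i-P$ per unit volume. Place one of them in a circular cone and the other in its complement, and remove the particles within distance one of the boundary. For a suitable opening angle, this configuration has density $\varrho$ and attains equality in \eqref{eq:all}. Thus $\varrho\,\mathcal E_V(\varrho)=\mu\varrho-P$. A periodic ground state would also attain equality, and would therefore have density $\varrho_2$ or $\varrho_3$. This proves (3).

Finally, undo the scaling. The potential becomes $v+\gamma_1+\gamma_2$, where
\[
 \gamma_i(x)=s^2v(\sqrt2\lambda)\,w_i(x/\lambda),
\]
and all densities are divided by $\lambda^3$. The functions $w_i$ are fixed, $s$ grows polynomially in $\lambda$, and $v$ decays at least exponentially. Hence $\gamma_1,\gamma_2\to0$ in the Schwartz topology as $\lambda\to\infty$.
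\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
Take $V$ from Theorem~\ref{thm:main}, with $\mu,P$ corresponding to $\sigma_c$. Fix $\varrho\in(\varrho_2,\varrho_3)$. For periodic $X$ put
\[
 \Omega(X)=\varrho(X)\bigl(E_V(X)-\mu\bigr)+P\ge0.
\]
For $a>0$, let $c_N$ be the infimum of $\Omega(X)+\frac a2(\varrho(X)-\varrho)^2$ over configurations with at most $N$ particles per cell.

We claim that $c_N>0$. Otherwise, along a minimizing sequence, the densities tend to $\varrho$ and the energies are bounded. The period lattices then have bounded covolume and shortest vectors bounded below. By Mahler's compactness theorem and Fatou's lemma, there is a periodic limit, possibly with coincident particles, of density $\varrho$ and with $\Omega\le0$. This contradicts Proposition~\ref{prop:all}.

Fill a large cube with suitable proportions of the two lattices and repeat it periodically. This gives a periodic $Y$ of density $\varrho$ with $\Omega(Y)<c_N/2$.

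Let $\gamma_3$ be the Gaussian of integral $a$ and width $L$. By Poisson summation, its energy per unit volume on a periodic $X$ is
\[
 \frac a2\varrho(X)^2-\frac12\gamma_3(0)\varrho(X)+\frac12\sum_{k\ne0}\widehat\gamma_3(k)|\nu(k)|^2.
\]
The last term is nonnegative. For the fixed configuration $Y$, it is less than $c_N/4$ when $L$ is large. Consider the affine function
\[
 A(\varrho')=\Bigl(\mu+a\varrho-\frac{\gamma_3(0)}2\Bigr)\varrho'-P-\frac a2\varrho^2.
\]
Under $V+\gamma_3$, every $X$ with at most $N$ particles per cell has energy per unit volume at least $A(\varrho(X))+c_N$. Therefore
\[
 \mathcal F_{V+\gamma_3,N}(\varrho)\ge A(\varrho)+c_N>\varrho E_{V+\gamma_3}(Y)\ge\varrho\,\mathcal E_{V+\gamma_3}(\varrho).
\]
Since $a$ is arbitrarily small and $L\ge1$, the third Gaussian is arbitrarily small in $L^1$ and uniformly with all its derivatives. This is the sense of smallness for $\gamma_3$; the first two Gaussians are small in the Schwartz topology.
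\end{proof}

\end{document}
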